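\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}

\title{The threshold for Tverberg partitions as weak epsilon-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sober\'on determined the number $m$ of partitions into $r$ parts that a sufficiently large set $X\subset\R^d$ needs, if every subset with $\varepsilon|X|$ points is to inherit a Tverberg partition from one of them. We study how large $X$ must be, for fixed $r$ and $d$. Away from the values of $\varepsilon$ at which $m$ jumps, the answer is $\varepsilon^{-1}\log\varepsilon^{-1}$, up to a factor $\log\log\varepsilon^{-1}$. Near each jump we find its exact order. For $r=2$ and $K=2^{-m}|X|\ge m$, we construct $m$ partitions that serve all subsets with $K+O(K^{1/2-1/(2d)}+m\log m)$ points. This is optimal except possibly for the factor $\log m$. For $r\ge3$ the analogous formula is false: the coefficient of $K^{1/2-1/(2d)}$ grows exponentially with $m$.
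\end{abstract}

\section{Introduction}

A large point set can be cut into parts whose convex hulls overlap, and a few such cuts are enough to serve all of its large subsets. These two facts are our starting point.

\begin{theorem}[Tverberg 1966, \cite{Tve}]
Any $(r-1)(d+1)+1$ points of $\R^d$ can be divided into $r$ parts whose convex hulls have a common point.
\end{theorem}

Such a division is a \emph{Tverberg partition}. Our partitions have $r\ge2$ labelled parts, which may be empty. A family of partitions of $X$ \emph{misses} a set $Y\subset X$ if none of them restricts to a Tverberg partition of $Y$. Throughout the paper
\[
q=\frac{r-1}{r},\qquad \alpha=\frac12-\frac1{2d},
\]
and $c,C$ are positive constants that depend only on $r,d$ and may change from line to line.

\begin{theorem}[Sober\'on 2017, \cite{Sob}]\label{thm:sob}
Let $0<\varepsilon\le1$, and let $m$ be the least integer with $q^m<\varepsilon$. Every sufficiently large finite set $X\subset\R^d$ has $m$ partitions that miss no subset with at least $\varepsilon|X|$ points. Fewer partitions do not suffice.
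\end{theorem}

Our aim is to find out what ``sufficiently large'' means. Let $N_0(\varepsilon)$ be the least integer such that the conclusion holds whenever $|X|\ge N_0(\varepsilon)$. It depends on the distance from $\varepsilon$ to $q^m$, so we write
\[
\varepsilon=(1+\eta)q^m,\qquad 0<\eta\le\frac1{r-1}.
\]
The estimate for $N_0(\varepsilon)$ in \cite{Sob} is $dr^3m\,\varepsilon^{-2}\eta^{-2}$, apart from logarithmic factors. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $r\ge2$, $d\ge1$, and let $\varepsilon,m,\eta$ be as above. Then
\[
c\Big(\eta^{-\frac{2d}{d+1}}+\frac m\eta\Big)\le\varepsilon N_0(\varepsilon)\le
\min\Big\{C^m\eta^{-\frac{2d}{d+1}},\ C\frac{m}{\eta^2}\log\frac{2m}{\eta}\Big\}.
\]
If $r=2$, then
\[
\varepsilon N_0(\varepsilon)\le C\Big(\eta^{-\frac{2d}{d+1}}+\frac{m\log(2m)}{\eta}\Big).
\]
If $r\ge3$ and $\eta\le ce^{-m}$, then $\varepsilon N_0(\varepsilon)\ge c\,e^{cm}\eta^{-\frac{2d}{d+1}}$.
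\end{theorem}

Note that $m$ has order $\log(1/\varepsilon)$ for small $\varepsilon$. Thus, for every $r$ and for $\eta$ bounded away from zero, the threshold is $\varepsilon^{-1}\log(1/\varepsilon)$ up to a factor $\log\log(1/\varepsilon)$. For every $r$ and fixed $m$, its exact order is $(\varepsilon-q^m)^{-2d/(d+1)}$. For $r=2$ the bounds match for all $\varepsilon$ up to the same doubly logarithmic factor.

We obtain Theorem \ref{thm:main} by estimating the largest missed set. Let $f(N,m)$ be the least integer such that every set of $N$ points in $\R^d$ has $m$ partitions that miss no subset with more than $f(N,m)$ points. Put
\[
K=q^mN,\qquad \Delta=f(N,m)-K.
\]
The proof in \cite{Sob} gives $0\le\Delta\le C\sqrt{mN\log (2N)}$.

\begin{theorem}\label{thm:excess}
Let $r\ge2$, $d\ge1$ and $K\ge m\ge1$.
\begin{enumerate}
\item[(a)] We have
\[
c(K^\alpha+m)\le\Delta\le\min\big\{C^mK^\alpha,\ C\sqrt{Km\log(2K)}+Cm\log(2K)\big\}.
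\]
\item[(b)] If $r=2$, then $\Delta\le C(K^\alpha+m\log(2m))$. If also $d=1$, then $\Delta\le m+1$.
\item[(c)] If $r\ge3$, then $\Delta\ge cK^\alpha\min\{e^m,K\}^c$.
\end{enumerate}
\end{theorem}

In particular, for two parts $\Delta=\Theta(K^\alpha)$ whenever $m\log(2m)\le K^\alpha$, with constants independent of $m$. For three or more parts and $K\ge e^m$, the ratio $\Delta/K^\alpha$ lies between $ce^{cm}$ and $C^m$.

The case $m=1$ is Tverberg's theorem with tolerance. Its leading term was found by Garc\'ia-Col\'in, Raggi and Rold\'an-Pensado \cite{GRR}. The error term was reduced in \cite{SobR}, and its order is now known.

\begin{theorem}[Lopez, Sober\'on 2026, \cite{LS}]
Fix $r,d\ge2$. The number of points in $\R^d$ needed to guarantee a partition that remains Tverberg after any $t$ points are deleted is $rt+\Theta(t^\alpha)$.
\end{theorem}

This is the closest earlier result, and it is the case $m=1$ of Theorem \ref{thm:excess}(a). Our bound $C^mK^\alpha$ follows their argument, with polyhedra in place of half-spaces. Most of our work goes into the dependence on $m$. For (b), we arrange $X$ in $K$ binary trees and let the $k$-th partition act on their $k$-th level, so that the main errors decay geometrically in $k$. For the lower bounds, we glue missed sets along parallel slabs. Missed sets give only one-sided information, and the main step in (c) turns it into a second moment estimate.

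In Section \ref{sec:top} we show that $O(drm\,\varepsilon^{-1}\eta^{-2}\log(2m/\eta))$ points suffice, with an absolute constant, even for continuous maps. A topological version was asked for in \cite{Sob}. Topological tolerance is also the subject of the recent preprint \cite{Top}. We have not been able to consult its text, and we claim no priority for the qualitative topological statement.

Two gaps remain. We do not know the true order of the term that lies between $m$ and $m\log(2m)$ in these bounds, except when $r=2$ and $d=1$. For $r\ge3$, we do not determine the base of the exponential, nor the order of $\Delta$ when $m$ and $K$ grow together. The latter problem is related to coding theory: by Claim \ref{cl:glue} below, an upper bound on $f(N,m)$ is also a bound on the list size of a zero-error code for Elias's $r/(r-1)$ channel \cite{Eli,BR}.

\section{Preliminaries}

\subsection{Partitions and half-spaces}

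We regard $m$ partitions as maps $\chi_1,\dots,\chi_m\colon X\to[r]$. Subsets of missed sets are missed. The function $f(N,m)$ is nondecreasing in $N$, since we can add points to a set and then restrict the partitions.

Half-spaces may be open or closed, and we count $\emptyset$ and $\R^d$ among them. If finite sets $Y_1,\dots,Y_r$ have convex hulls with empty intersection, then there are half-spaces $H_j\supset Y_j$ with empty intersection. To see this, separate the product of the hulls from the diagonal of $(\R^d)^r$. We also use two standard counts: half-spaces cut at most $Cn^d$ subsets from $n$ points, and $n$ hyperplanes cut $\R^d$ into at most $Cn^d$ faces.

\subsection{Simplicial partitions}

\begin{theorem}[Matou\v sek 1992, \cite{MatP}]\label{thm:partition}
Let $d\ge2$ and $2\le s<n$ be integers. Any $n$ points of $\R^d$ can be split into classes of at least $s$ and fewer than $2s$ points, each contained in a relatively open, possibly unbounded simplex, so that every hyperplane meets without containing at most $C(n/s)^{1-1/d}$ of these simplices.
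\end{theorem}

We need classes of equal size. A \emph{cell} will be a closed convex polytope whose number of vertices is bounded in terms of $d$.

\begin{lemma}\label{lem:cells}
Let $d\ge2$ and let $t$ divide $n$. Any $n$ points of $\R^d$ can be split into $t$ classes of equal size, each contained in a cell, so that every hyperplane avoiding the vertices meets at most $C_1t^{1-1/d}$ cells. Here $C_1$ depends only on $d$.
\end{lemma}

\begin{proof}
Put $s=n/t$. The cases $s=1$ and $t=1$ are trivial. Otherwise Theorem \ref{thm:partition} gives more than $t/2$ classes. Keep $s$ points of each, and take as its cell the closure of its simplex intersected with a large cube. Fewer than $n/2$ points remain, and their number is a multiple of $s$. Repeat with these points and the same $s$. The crossing bounds form a geometric series.
\end{proof}

\subsection{Balancing signed measures}

\begin{theorem}[Lovett, Meka 2015, \cite{LM}]\label{thm:LM}
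Let $v_1,\dots,v_M\in\R^n$ and $y\in[-1,1]^n$. Suppose that $\theta_j\ge0$ satisfy $\sum_je^{-\theta_j^2/16}\le n/16$. Then there is $x\in[-1,1]^n$, with at least $n/2$ coordinates equal to $\pm1$, such that $|\langle x-y,v_j\rangle|\le\theta_j\|v_j\|_2$ for all $j$.
\end{theorem}

In \cite{LM} the coordinates are arbitrarily close to $\pm1$. The form above follows by compactness.

A \emph{$t$-half-space} is a half-space defined in terms of the first $t$ coordinates. Such sets cut $O(n^t)$ subsets from $n$ points. Haussler's packing lemma \cite{Hau}, in the form of \cite[Section 5.3]{MatB}, therefore gives the following. Weights are handled by repeating points, and the case $t=1$ is immediate.

\begin{lemma}\label{lem:packing}
Let $\lambda$ be a finitely supported measure with rational weights and total mass at most $\sigma$, and let $i\ge0$. A family of $t$-half-spaces whose pairwise symmetric differences have mass greater than $\sigma2^{-i}$ has at most $C2^{ti}$ members.
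\end{lemma}

The next lemma adapts Matou\v sek's chaining argument for half-spaces \cite{MatH} and the reduction to corners that Smirnov \cite{Smi} uses for triangles. We need it for signed measures, with a gain when the parameter $A$ is small.

\begin{lemma}\label{lem:balance}
Let $d\ge2$. Let $\mu_1,\dots,\mu_n$ be finitely supported signed measures on $\R^d$, with rational weights and total variation at most $1$. Suppose that $\sum_i\mu_i(Q)^2\le A$ for every intersection $Q$ of $2d$ half-spaces. Let $y\in[-1,1]^n$ and $w_1,\dots,w_M\in\R^n$. Then there is $s\in\{\pm1\}^n$ such that
\begin{enumerate}
\item[(i)] for every $k\ge1$ and every intersection $P$ of $k$ half-spaces,
\[
\Big|\sum_i(s_i-y_i)\mu_i(P)\Big|\le Ck^C\,n^{\alpha/2}\min\{n^{2\alpha},A\}^{1/4};
\]
\item[(ii)] $|\langle s-y,w_j\rangle|\le C\log(2n)\sqrt{\log(2M)}\,\|w_j\|_2$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
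A \emph{corner} is a set $H_1\cap\dots\cap H_d$, where $H_t$ is a $t$-half-space. We first show, by induction on the dimension, that $\one_P$ is a signed sum of at most $Ck^C$ indicators of corners. Each inequality defining $P$ either does not involve $x_d$, or compares $x_d$ with an affine function of the other coordinates. Consider the arrangement in $\R^{d-1}$ given by the inequalities of the first kind and by the differences of these affine functions. It has at most $Ck^C$ faces, each an intersection of $O(k^2)$ half-spaces. Above a face $F$, the function $\one_P$ agrees with $\one_H-\one_{H'}$ for two half-spaces $H,H'$. Now apply the induction hypothesis to $\one_F$. It therefore suffices to prove (i) for corners.

Let $\lambda=\sum_i|\mu_i|$. Fix $t$ and a set $Q$ with $\lambda(Q)\le\sigma$, and give the $t$-half-spaces the distance $\lambda(Q\cap(H\triangle H'))$. Let $\cN_0=\{\emptyset\}$. For $i\ge1$, let $\cN_i$ be a maximal family with pairwise distances greater than $\sigma2^{-i}$. Give each $H\in\cN_{i+1}$ a parent $H'\in\cN_i$ at distance at most $\sigma2^{-i}$. Call $Q\cap(H\setminus H')$ and $Q\cap(H'\setminus H)$ \emph{pieces of index $i$}. Each has mass at most $\sigma2^{-i}$, and by Lemma \ref{lem:packing} there are at most $C2^{ti}$ of them. Any $t$-half-space $H$ is at distance zero from $\cN_i$ for large $i$. Following parents, we write $\one_{Q\cap H}$, on the support of $\lambda$, as a finite signed sum with at most two pieces of each index.

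Start with $Q=\R^d$, $\sigma=n$ and $t=1$. Repeat the construction inside each piece with $t=2$, and continue up to $t=d$. The final pieces are intersections of $2d$ half-spaces, and each has a \emph{type} $(i_1,\dots,i_d)$. Every corner is a signed sum with at most $2^d$ pieces of each type. Put
\[
u=\sum_t t\,i_t-\lfloor\log_2n\rfloor,\qquad v=\sum_t(d-t)i_t\ge0.
\]
At most $(v+1)^{d-1}$ types give the same pair $(u,v)$. Each of these types has at most $Cn2^u$ pieces, of mass at most
\[
n2^{-(i_1+\dots+i_d)}\le2n^{2\alpha}2^{-(u+v)/d}.
\]

Apply Theorem \ref{thm:LM} to the vectors $w_j$ and to the vectors $(\mu_i(Q))_i$ of the finitely many pieces $Q$ of positive mass. Give each $w_j$ the threshold $4\sqrt{\log(32M)}$. Give a piece the threshold $0$ if $u\le-v/2-B$, and $B'\sqrt{1+|u|+v}$ otherwise. The vectors $w_j$ contribute $1/32$ to the sum in Theorem \ref{thm:LM}. The two kinds of pieces contribute at most
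\[
Cn2^{-B}\sum_{v}(v+1)^{d-1}2^{-v/2}
\quad\text{and}\quad
Cn\sum_{u,v}(v+1)^{d-1}2^ue^{-B'^2(1+|u|+v)/16}.
\]
Both are at most $n/64$ for large constants $B,B'$, so the theorem applies.

A piece with nonzero threshold has $u+v\ge(|u|+v)/3-2B$. Its vector has squared norm at most $\min\{\lambda(Q),A\}$, and hence norm at most
\[
Cn^{\alpha/2}\min\{n^{2\alpha},A\}^{1/4}\,2^{-(|u|+v)/(12d)}.
\]
Multiply by the thresholds and sum over the types. We find that moving from $y$ to $x$ causes an error of at most $Cn^{\alpha/2}\min\{n^{2\alpha},A\}^{1/4}$ on each corner.

Repeat the whole argument, starting from $x$, with the coordinates that are not yet $\pm1$. There are at most $\log_2(2n)$ rounds, which gives (ii). Since $\alpha>0$, the errors on a corner are bounded by a geometric series, which gives (i).
\end{proof}

\subsection{Two Fourier estimates}

The first estimate is an instance of Beck's Fourier method \cite{BC}. Fix a smooth, even, nonnegative function $g$ on $\R^d$ with integral $1$, supported in the ball of radius $1/2$. Put $\psi=g*g$ and $\varphi(x)=\int\psi(\xi)e^{i\xi\cdot x}\,d\xi$. Then $\varphi$ is nonnegative, positive definite and rapidly decreasing, and $\varphi(0)=1$. For a finitely supported signed measure $\nu$ and $\rho>0$, define
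\[
I_\rho(\nu)=\int_{S^{d-1}}\int_\R\nu(\{x:s<\theta\cdot x\le s+\rho\})^2\,ds\,d\theta .
\]

\begin{lemma}\label{lem:slab}
We have $I_\rho(\nu)\ge c\rho\sum_{x,y}\nu(x)\nu(y)\,\varphi((x-y)/\rho)$.
\end{lemma}

\begin{proof}
The sum equals $\rho^d\int\psi(\rho\xi)|\hat\nu(\xi)|^2d\xi$. In polar coordinates, this is at most $C\rho J$, where $J=\int_{S^{d-1}}\int_0^{1/\rho}|\hat\nu(\omega\theta)|^2\,d\omega\,d\theta$. As a function of $s$, the measure of the slab has a Fourier transform of modulus $|\hat\nu(\omega\theta)|\,|2\sin(\omega\rho/2)/\omega|$. The last factor is at least $\rho/2$ for $0<\omega\le1/\rho$. Plancherel's theorem gives $I_\rho(\nu)\ge c\rho^2J$.
\end{proof}

The second estimate provides a test function in the spirit of Delsarte's linear programming method \cite{Del}. It is the only place where we need $r\ge3$. Write $|z|$ for the number of nonzero coordinates of $z\in\Z_r^\ell$.

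\begin{lemma}\label{lem:kernel}
Let $r\ge3$ and $\beta=(r-2)/(r-1)$. There is $\tau=\tau(r)>0$ such that, for all large $\ell$, some even function $u\colon\Z_r^\ell\to[0,\infty)$ has the following properties. We have $u(0)\ge1/4$, the mean of $u$ is at most $q^\ell e^{-2\tau\ell}$, and the matrix $(\beta^{|z-z'|}-u(z-z'))_{z,z'}$ is positive semidefinite.
\end{lemma}

\begin{proof}
Let $e_j$, for $j\in\Z_r^\ell$, be the characters. Then $\beta^{|z|/2}=\sum_jp(j)e_j(z)$, where $p$ is the product probability measure whose factors have weights
\[
p_0=\frac{1+(r-1)\sqrt\beta}{r},\qquad p_1=\dots=p_{r-1}=\frac{1-\sqrt\beta}{r}.
\]
These weights are positive and not all equal, and $\sum_ip_i^2=q$. By Jensen's inequality, $\sum_ip_i\log p_i=\log q-3\tau$ for some $\tau>0$. By the law of large numbers, the symmetric set $T=\{j:p(j)\le q^\ell e^{-2\tau\ell}\}$ has $p(T)\ge1/2$ for large $\ell$.

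Take $u=(\sum_{j\in T}p(j)e_j)^2$, the square of a real even function. We have $u(0)=p(T)^2\ge1/4$, and the mean of $u$ is $\sum_{j\in T}p(j)^2\le q^\ell e^{-2\tau\ell}$. The Fourier coefficients of $\beta^{|z|}-u(z)$ are given by $p*p-(p\one_T)*(p\one_T)$, so they are nonnegative.
\end{proof}

\section{Proof of Theorems \ref{thm:excess} and \ref{thm:main}}

\subsection{The lower bounds}

Here we assume only that $K\ge1$. Let $X$ consist of $N$ points of the grid $\frac1n[n]^d$, where $n=\lceil N^{1/d}\rceil$. The decay of $\varphi$ gives
\begin{equation}\label{eq:grid}
\sum_{y\in X\setminus\{x\}}\varphi((x-y)/\rho)\le CN\rho^d\qquad(x\in X,\ \rho>0).
\end{equation}
Fix any $m$ partitions of $X$, and let $K+E$ be the size of the largest set they miss. We must bound $E$ from below. For $a\in[r]^m$, put
\[
Y_a=\{x\in X:\chi_k(x)\ne a_k\text{ for all }k\},\qquad
\nu_a(S)=|Y_a\cap S|-q^m|X\cap S|.
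\]
The average of the signed measures $\nu_a$ is zero.

\begin{claim}\label{cl:glue}
Let $S_0,\dots,S_t$ be the preimages, under a linear functional, of consecutive intervals that partition $\R$. Suppose that each coordinate changes at most once along the sequence $a^0,\dots,a^t\in[r]^m$. Then $\bigcup_i(Y_{a^i}\cap S_i)$ is missed. Consequently, $\sum_i\nu_{a^i}(S_i)\le E$.
\end{claim}

\begin{proof}
If the $k$-th coordinate is always $j$, then part $j$ of $\chi_k$ is empty on this set. If it changes from $j$ to $j'$, then parts $j$ and $j'$ lie in complementary half-spaces.
\end{proof}

Apply the claim to a half-space $H$ and its complement, and average over the second vector. We get $\nu_a(H)\le E$. In particular, the \emph{deficit} $\delta(a)=E-\nu_a(\R^d)$ is nonnegative, and its mean is $E$. Passing to complements, we obtain
\begin{equation}\label{eq:half}
-\delta(a)\le\nu_a(H)\le E\qquad\text{for every half-space }H.
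\end{equation}

The next claim is a form of the classical lower bound for half-space discrepancy \cite{Ale,CMS}.

\begin{claim}\label{cl:alpha}
We have $E\ge cK^\alpha$.
\end{claim}

\begin{proof}
Choose $a$ with $|Y_a|\ge K$, so that $\delta(a)\le E$. By \eqref{eq:half}, $I_\rho(\nu_a)\le CE^2$ for $\rho\le1$. The weights of $\nu_a$ lie in $[1/r,1]$ on $Y_a$, and equal $-q^m$ on the rest of $X$. In Lemma \ref{lem:slab}, keep only the diagonal terms from $Y_a$ and the negative terms. By \eqref{eq:grid},
\[
I_\rho(\nu_a)\ge c\rho\,|Y_a|\,(r^{-2}-CK\rho^d).
\]
Taking $\rho$ to be a small constant times $K^{-1/d}$ gives $E^2\ge cK^{2\alpha}$.
\end{proof}

\begin{claim}\label{cl:m}
We have $E\ge\min\{K,cm\}$.
\end{claim}

\begin{proof}
Suppose that $E<K$. Order $X$ by a generic linear functional, and let $W$ consist of the first $\lceil Eq^{-m}\rceil$ points. Let $H$ be a half-space defined by this functional with $X\cap H=X\setminus W$. Put $\kappa=q^m|W|$. Claim \ref{cl:alpha} gives $E\ge c$, so $E\le\kappa\le E+1\le CE$.

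Choose $a,b\in[r]^m$ uniformly at random, subject to $a_k\ne b_k$ for all $k$. For $0\le i\le m$, put $z^i=(b_1,\dots,b_i,a_{i+1},\dots,a_m)$. Let $U=W\cap\bigcup_iY_{z^i}$. For $x\in U$, let $i(x)$ be the least $i$ with $x\in Y_{z^i}$.

A point $x\in W$ has $i(x)=0$ with probability $q^m$. For $i\ge1$, it has $i(x)=i$ whenever $\chi_i(x)=a_i$ and $\chi_k(x)\ne z^i_k$ for all $k\ne i$. This event has probability $q^{m-1}/r$. Thus $\Ex|U|\ge(m+1)\kappa/r$. By \eqref{eq:half} we always have $|U|\le2(m+1)\kappa$. Hence $|U|\ge(m+1)\kappa/(2r)$ with probability at least $1/(4r)$.

The variables $E-\nu_a(H)$ and $E-\nu_b(H)$ are nonnegative and have mean $E$. Each exceeds $16rE$ with probability at most $1/(16r)$. We can therefore fix $a,b$ with
\[
|U|\ge\frac{m\kappa}{2r},\qquad \min\{|Y_a\cap H|,\,|Y_b\cap H|\}\ge K-\kappa-16rE.
\]
By the Erd\H os--Szekeres theorem, $i(x)$ is weakly monotone along some $U'\subset U$ with $|U'|\ge\sqrt{|U|}$. If it is nondecreasing, then $U'\cup(Y_b\cap H)$ is missed, by Claim \ref{cl:glue}. Otherwise $U'\cup(Y_a\cap H)$ is missed. In both cases
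\[
\sqrt{m\kappa/(2r)}\le E+\kappa+16rE\le C\kappa .
\]
Therefore $\kappa\ge cm$, and so $E\ge cm$.
\end{proof}

Claims \ref{cl:alpha} and \ref{cl:m} prove the lower bound in Theorem \ref{thm:excess}(a). The next claim proves (c).

\begin{claim}\label{cl:exp}
If $r\ge3$, then $E\ge cK^\alpha\min\{e^m,K\}^c$.
\end{claim}

\begin{proof}
With $\tau$ from Lemma \ref{lem:kernel}, put
\[
\ell=\min\Big\{m,\Big\lfloor\frac{\log K}{\tau+d\log r}\Big\rfloor\Big\},\qquad
\rho=\Big(\frac{e^{\tau\ell}}{K}\Big)^{1/d}\le r^{-\ell}.
\]
By Claim \ref{cl:alpha}, we may assume that $\ell$ exceeds a large constant. Fix $a_{\ell+1},\dots,a_m$ so that the set $X'=\{x\in X:\chi_k(x)\ne a_k\text{ for all }k>\ell\}$ has at least $q^{m-\ell}N$ points. In this proof all vectors end with these entries, and $\Ex$ averages over the first $\ell$ entries. We estimate $\Ex I_\rho(\nu_a)$ in two ways.

\emph{The upper estimate.} Since $\Ex|Y_a|=q^\ell|X'|\ge K$, we have $\Ex\delta\le E$. Hence $\delta\le r^\ell E$ and $\Ex\delta^2\le r^\ell E^2$.

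For $0\le i\le\ell$, let $g_i(a)$ be the least deficit of a vector that agrees with $a$ in coordinates $1,\dots,i$. Define $h_i(a)$ in the same way with coordinates $i+1,\dots,\ell$. Put
\[
M(a)=\min_i\max\{g_i(a),h_i(a)\}.
\]
We have $g_0\le h_0$ and $g_\ell\ge h_\ell$. So for each $a$ there is an $i\ge1$ with $g_{i-1}\le h_{i-1}$ and $g_i\ge h_i$, and for this $i$ we have $M^2\le g_ih_{i-1}$. For any fixed $i$, the variables $g_i$ and $h_{i-1}$ are independent given $a_i$. Both lie between $0$ and $\delta$, and $\Ex[g_i\mid a_i]\le rE$. It follows that
\[
\Ex M^2\le\sum_{i=1}^\ell\Ex[g_ih_{i-1}]\le\ell rE^2 .
\]

By the definition of $M$, there are $a',a''$ of deficit at most $M(a)$ such that each coordinate changes at most once along $a',a,a''$. Use $a$ on a slab $S$, and $a',a''$ on its two sides. Claim \ref{cl:glue} and \eqref{eq:half} give $\nu_a(S)\le E+2M(a)$.

Fix a direction $\theta$. Put $Z(s)=\nu_a(\{x:\theta\cdot x\le s\})$ and $Z_*(s)=\min_{s'\le s}Z(s')$. The bound for slabs says that $0\le Z-Z_*\le E+2M(a)$. Therefore
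\[
|Z(s+\rho)-Z(s)|\le E+2M(a)+\big(Z_*(s)-Z_*(s+\rho)\big).
\]
The function $Z_*$ is nonincreasing, with values in $[-\delta(a),0]$. So the last bracket lies in $[0,\delta(a)]$ and has integral at most $\rho\delta(a)$. The left side vanishes outside an interval of bounded length. Squaring and integrating, we get
\begin{equation}\label{eq:upperI}
\Ex I_\rho(\nu_a)\le C(E^2+\Ex M^2+\rho\,\Ex\delta^2)\le C\ell E^2 .
\end{equation}

\emph{The lower estimate.} Identify $[r]$ with $\Z_r$, and say that $z\in\Z_r^\ell$ \emph{avoids} $a$ if $z_k\ne a_k$ for all $k\le\ell$. On $X\times\Z_r^\ell$, let $F_+(x,z)$ indicate that $x\in X'$ and $z=(\chi_1(x),\dots,\chi_\ell(x))$. Let $F_-$ be the constant $q^{m-\ell}r^{-\ell}$, and put $F=F_+-F_-$. Then $\nu_a(x)$ is the sum of $F(x,z)$ over the $z$ that avoid $a$. Two words $z,z'$ both avoid $a$ with probability $q^\ell\beta^{|z-z'|}$. Lemma \ref{lem:slab} gives
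\[
\Ex I_\rho(\nu_a)\ge c\rho\,q^\ell\sum_{x,y,z,z'}F(x,z)F(y,z')\,\beta^{|z-z'|}\varphi((x-y)/\rho).
\]
A tensor product of positive semidefinite matrices is positive semidefinite. So the sum does not increase if we replace $\beta^{|z-z'|}$ by the function $u(z-z')$ of Lemma \ref{lem:kernel}. After this replacement, the terms $F_+F_+$ contribute at least their diagonal, which is at least $|X'|/4$. The terms $F_-F_-$ are nonnegative. By \eqref{eq:grid}, the mixed terms have total absolute value at most
\[
2|X'|\,q^{m-\ell}\cdot q^\ell e^{-2\tau\ell}\,(1+CN\rho^d)\le C|X'|e^{-\tau\ell}\le|X'|/8 .
\]
Hence $\Ex I_\rho(\nu_a)\ge c\rho K=cK^{2\alpha}e^{\tau\ell/d}$. Together with \eqref{eq:upperI}, this gives $E\ge cK^\alpha e^{\tau\ell/(4d)}$. The claim follows, because $\ell\ge c\min\{m,\log K\}$.
\end{proof}

\subsection{An upper bound for any number of parts}

We prove that $\Delta\le C^mK^\alpha$. The other upper bound in (a) is proved in Section \ref{sec:top}. Let $X$ be any set of $N$ points, and put $R=r^m$.

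Suppose first that $d\ge2$. For $Z\subset X$ and $p\in[0,1]$, apply Lemma \ref{lem:balance} to the unit masses at the points of $Z$, with $y_i=2p-1$. We get $Z'\subset Z$ such that
\[
\big||Z'\cap P|-p|Z\cap P|\big|\le B:=Cm^CN^\alpha
\]
for every intersection $P$ of $m$ half-spaces. Remove such subsets from $X$ one after another, with $p=1/R,1/(R-1),\dots,1$. Each removal adds at most $B$ to the error of the remaining set. We obtain classes $X_z$, which we index by $z\in[r]^m$, with
\[
|X_z\cap P|\le|X\cap P|/R+RB .
\]
Set $\chi_k=z_k$ on $X_z$.

Let $Y$ be missed. For each $k$, choose half-spaces $H_{k,j}\supset Y\cap\chi_k^{-1}(j)$ with $\bigcap_jH_{k,j}=\emptyset$. Put $P_z=\bigcap_kH_{k,z_k}$. Then $Y\cap X_z\subset P_z$, and no point lies in more than $(r-1)^m$ of the sets $P_z$. Therefore
\[
|Y|\le\sum_z|X_z\cap P_z|\le K+R^2B\le K+C^mK^\alpha .
\]

If $d=1$, assign the points to the $R$ classes periodically along the line. The error of a class on an interval is at most $1$, so the same count gives $|Y|\le K+r^m$. If also $r=2$, we may take $H_{k,1}$ and $H_{k,2}$ complementary. Then at most $m+1$ of the sets $P_z$ are nonempty, and $|Y|\le K+m+1$.

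\subsection{The upper bound for two parts}

We now prove (b) for $d\ge2$. By monotonicity in $N$, we may assume that $K$ is an integer with $K\ge\max\{m,2\}$. Let $|X|=2^mK$, and label the two parts by $\pm1$. We write $\Lambda$ for a quantity of the form $C(\log K)^C$, which may change from line to line.

\medskip\noindent\emph{The forest.}
We arrange $X$ in $K$ complete binary trees of depth $m$. A node of depth $j$ is a set of $2^{m-j}$ points, and it is the disjoint union of its children. Fix an integer $h\ge1$ with $C_12^{-h/d}\le1/2$. The roots come from Lemma \ref{lem:cells} with $t=K$. If the depth of a node is divisible by $h$ and at most $m-h$, then its descendants $h$ levels below come from Lemma \ref{lem:cells} with $t=2^h$. The other levels are filled in arbitrarily. Thus every node whose depth is divisible by $h$ has a cell.

From now on, hyperplanes are oriented and avoid $X$ and all vertices of cells. They still realize every split of $X$ by a half-space. We identify a hyperplane $g$ with its sign function. For every missed set $Y$ there are hyperplanes $g_1,\dots,g_m$ such that
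\begin{equation}\label{eq:witness}
\chi_k=g_k\ \text{ on }Y\qquad(1\le k\le m).
\end{equation}

Say that $g$ \emph{crosses} a node $v$ if it meets every cell that belongs to $v$ or to an ancestor of $v$. If $g$ does not cross $v$, it is constant on $v$. The forest has the following properties.
\begin{itemize}
\item[(F1)] A hyperplane crosses at most $C_1K^{2\alpha}$ roots.
\item[(F2)] A hyperplane crosses at most a fraction $4\cdot2^{-j/h}$ of the descendants $j$ levels below any node. Indeed, these levels contain at least $j/h-2$ complete applications of Lemma \ref{lem:cells}, and each at least halves the fraction.
\item[(F3)] The hyperplanes fall into at most $(2^jK)^C$ \emph{$j$-classes}, according to their signs on the vertices of cells of depth at most $j$. The class determines which nodes of depth at most $j$ are crossed, and the sign on those that are not.
\end{itemize}

Put $L=\lceil h\log_2K\rceil$, $\ell=6hL$ and $L'=L+\ell$. If $m\le L'$, we reset $L=m$, and only the first of the three stages below is needed. In either case $L\le C\log K$.

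\medskip\noindent\emph{The first $L$ partitions.}
For $k\le L$ and $\sigma\in\{\pm1\}^k$, we construct a family $\cX_\sigma$ with one node of depth $k$ from each tree. The family $\cX_\emptyset$ consists of the roots. Each node of $\cX_\sigma$ sends one child to $\cX_{\sigma+}$ and the other to $\cX_{\sigma-}$. We set $(\chi_1,\dots,\chi_k)=\sigma$ on the union $X_\sigma$ of the nodes of $\cX_\sigma$. Given hyperplanes $g_1,\dots,g_L$, put
\[
S_k=\{x\in X:\chi_i(x)=g_i(x)\text{ for all }i\le k\}.
\]

\begin{claim}\label{cl:top}
The families can be chosen so that
\begin{enumerate}
\item[(i)] a hyperplane crosses at most $CK^{2\alpha}2^{-k/h}+\Lambda$ nodes of $\cX_\sigma$, for every $k\le L$ and $\sigma\in\{\pm1\}^k$;
\item[(ii)] $2^{L-m}|S_L|\le K+CK^\alpha$ for all $g_1,\dots,g_L$.
\end{enumerate}
\end{claim}

\begin{proof}
For $j\le L$ and a node $v$ of depth at most $j$, let $w_{g,j}(v)$ be the fraction of its descendants of depth $j$ that $g$ crosses. Put $W_{g,j}(\sigma)=\sum_{v\in\cX_\sigma}w_{g,j}(v)$. By (F1) and (F2), $W_{g,j}(\emptyset)\le CK^{2\alpha}2^{-j/h}$.

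Suppose that $\cX_\sigma$ has been constructed, where $\sigma$ has length $k<L$. Write $v',v''$ for the children of $v\in\cX_\sigma$. Apply Lemma \ref{lem:balance}, with $y=0$ and the least admissible $A$, to the $K$ measures
\[
\mu_v(S)=\frac{|v'\cap S|-|v''\cap S|}{|v|}
\]
and to the vectors $\frac12\big(w_{g,j}(v')-w_{g,j}(v'')\big)_{v}$, for all $g$ and $k<j\le L$. By (F3) there are at most $K^C$ distinct vectors. Send $v'$ to $\cX_{\sigma+}$ if $s_v=1$, and to $\cX_{\sigma-}$ otherwise.

The vector for $(g,j)$ has squared norm at most $W_{g,j}(\sigma)$. Lemma \ref{lem:balance}(ii) gives
\[
W_{g,j}(\sigma\pm)\le W_{g,j}(\sigma)+\Lambda\sqrt{W_{g,j}(\sigma)},
\]
with the same $\Lambda$ at every step. So $\sqrt{W_{g,j}}$ grows by at most $\Lambda$ in each of at most $L$ steps. When $\sigma$ has length $j$, the number $W_{g,j}(\sigma)$ counts the crossed nodes of $\cX_\sigma$. This proves (i).

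The measure $\mu_v$ has total mass zero. It vanishes on an intersection of half-spaces unless one of them splits $v$. By (i), we therefore had $A\le CK^{2\alpha}2^{-k/h}+\Lambda$ in the application above. By Lemma \ref{lem:balance}(i), every intersection $P$ of $k+1$ half-spaces satisfies
\begin{equation}\label{eq:level}
2^{k-m}\Big|\sum_{x\in X_\sigma\cap P}\chi_{k+1}(x)\Big|\le C(k+1)^C\big(K^\alpha2^{-k/(4h)}+\Lambda K^{\alpha/2}\big).
\end{equation}
Next, observe that
\[
2^{k+1-m}|S_{k+1}|-2^{k-m}|S_k|=2^{k-m}\sum_{x\in S_k}\chi_{k+1}(x)g_{k+1}(x).
\]
The hyperplanes $g_1,\dots,g_{k+1}$ determine at most $C(k+1)^d$ regions. On each region $P$, the sign $g_{k+1}$ is constant, and $S_k\cap P=X_\sigma\cap P$ for a single $\sigma$. Sum \eqref{eq:level} over the regions and then over $k<L$. Since $2^{-m}|S_0|=K$, we obtain
\[
2^{L-m}|S_L|\le K+CK^\alpha+\Lambda K^{\alpha/2}\le K+CK^\alpha .\qedhere
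\]
\end{proof}

If $L=m$ we are done, because $Y\subset S_L$ by \eqref{eq:witness}. Assume from now on that $m>L'$.

\medskip\noindent\emph{The next $\ell$ partitions.}
Call the nodes of depth $L$ \emph{blocks}, and those of depth $L'$ \emph{sub-blocks}. We define $\chi_{L+1},\dots,\chi_{L'}$ by labelling the sub-blocks of each block bijectively with $\{\pm1\}^\ell$.

Given $g_1,\dots,g_m$, call a block \emph{clean} if none of $g_1,\dots,g_{L'}$ crosses it. A clean block $v$ has exactly one sub-block $v^*$ on which $\chi_k=g_k$ for all $L<k\le L'$. Call the clean block $v$ \emph{spoiled} if one of $g_1,\dots,g_m$ crosses $v^*$.

\begin{claim}\label{cl:middle}
The labels can be chosen so that, for all $g_1,\dots,g_m$, at most $Cm$ blocks are spoiled.
\end{claim}

\begin{proof}
Choose the bijections uniformly and independently. For fixed hyperplanes, the clean blocks are spoiled independently. By (F2), each is spoiled with probability at most $4m2^{-6L}$. There are $2^LK$ blocks, and $m\le K\le2^L$. So at least $s$ blocks are spoiled with probability at most
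\[
(2^LK\cdot4m2^{-6L})^s\le2^{-Ls}.
\]
The event depends on the hyperplanes only through their $L'$-classes. By (F3), there are at most $2^{CLm}$ choices of these. A union bound, with $s$ a large constant times $m$, finishes the proof.
\end{proof}

\medskip\noindent\emph{The remaining partitions.}
Each sub-block has $n=2^{m-L'}$ points. We define $\chi_{L'+1},\dots,\chi_m$ by labelling these points bijectively with $\{\pm1\}^{m-L'}$.

\begin{claim}\label{cl:bottom}
Let $V$ be an integer with $m\le V\le CK$. The labels can be chosen so that every missed set contained in at most $V$ sub-blocks has at most $CV\log K$ points.
\end{claim}

\begin{proof}
Again choose the bijections uniformly and independently. For $t\le n$ we have $n(n-1)\cdots(n-t+1)\ge(n/e)^t$. So $s$ given points receive prescribed labels with probability at most $(e/n)^s$. At most $(Cs^d)^m$ labellings of these points are compatible with \eqref{eq:witness}. There are at most $K^C$ sub-blocks. Hence the expected number of missed sets of size $s$ contained in at most $V$ sub-blocks is at most
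\[
K^{CV}\binom{Vn}{s}\Big(\frac en\Big)^s(Cs^d)^m\le K^{CV}\Big(\frac{e^2V}{s}\Big)^s(Cs^d)^V .
\]
This is less than $1$ for $s=\lceil C_2V\log K\rceil$ with a large constant $C_2$. Subsets of missed sets are missed, so the claim follows.
\end{proof}

We can now bound a missed set $Y$. Take hyperplanes as in \eqref{eq:witness}. A clean block that meets $Y$ is contained in $S_L$. By Claim \ref{cl:top}(ii), there are at most $K+CK^\alpha$ such blocks. For each of them $Y\cap v\subset v^*$. If $v$ is not spoiled, all the $g_k$ are constant on $v^*$, so $|Y\cap v|\le1$. By Claim \ref{cl:middle}, the points of $Y$ in spoiled blocks lie in at most $Cm$ sub-blocks.

It remains to consider blocks that are not clean. By \eqref{eq:witness}, the vector $(\chi_1,\dots,\chi_{L'})$ takes at most $C(L')^d\le\Lambda$ values on $Y$. So the blocks meeting $Y$ belong to at most $\Lambda$ families $\cX_\sigma$, and $Y$ meets at most $\Lambda$ sub-blocks of each block. Since $K^{2\alpha}2^{-L/h}\le1$, Claim \ref{cl:top}(i) shows that each family has at most $\Lambda$ blocks that are not clean. These blocks therefore contribute at most $\Lambda$ sub-blocks meeting $Y$.

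Thus all but $K+CK^\alpha$ points of $Y$ lie in at most $V=\lceil Cm+\Lambda\rceil$ sub-blocks. This value of $V$ does not depend on $Y$ or on the last labelling, so we can use it in Claim \ref{cl:bottom}. We conclude that
\[
|Y|\le K+CK^\alpha+C(m+\Lambda)\log K\le K+C(K^\alpha+m\log K).
\]
If $m\le K^{\alpha/2}$, then $m\log K\le CK^\alpha$. Otherwise $\log K\le C\log m$. This proves (b). \qed

\subsection{The threshold}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\varepsilon N=(1+\eta)K$, the conclusion of Theorem \ref{thm:sob} holds for all sets of $N$ points if and only if $\Delta<\eta K$. Note also that $K\le\varepsilon N\le2K$ and $1/(1-\alpha)=2d/(d+1)$. The upper bounds involving $\eta^{-2d/(d+1)}$ now follow from Theorem \ref{thm:excess}(a) and (b). The remaining one is the affine case of Theorem \ref{thm:top} below.

By Claims \ref{cl:alpha} and \ref{cl:m}, and since $\eta\le1$, we have $\Delta\ge\eta K$ whenever
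\[
1\le K\le T:=\max\{(c/\eta)^{2d/(d+1)},\ cm/\eta\}.
\]
As $N$ grows, $K$ grows in steps smaller than $1$. If $T\ge2$, some $N$ gives $T/2\le K\le T$, so $\varepsilon N_0(\varepsilon)\ge T/2$. If $T<2$, note that single points are always missed. The conclusion then fails for $N=\lfloor1/\varepsilon\rfloor$, so $\varepsilon N_0(\varepsilon)>1>T/2$.

For $r\ge3$, Theorem \ref{thm:excess}(c) gives $\Delta\ge\eta K$ for $e^m\le K\le T':=(ce^{cm}/\eta)^{2d/(d+1)}$. If $\eta e^m$ is small enough, then $T'\ge2e^m$. The same argument gives $\varepsilon N_0(\varepsilon)\ge T'/2$.
\end{proof}

\section{A topological version}\label{sec:top}

Let $\Phi$ be a continuous map to $\R^d$ from the simplex with vertex set $X$. Call a partition of $Y\subset X$ \emph{Tverberg} if the faces spanned by its $r$ parts have images with a common point. Missed sets are defined as before. Affine maps give the setting of the previous sections.

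\begin{theorem}\label{thm:top}
There is an absolute constant $C_0$ with the following property. Let $r\ge2$, $d\ge1$, and let $\varepsilon,m,\eta$ be as in Theorem \ref{thm:main}. If
\[
|X|\ge C_0\,\frac{drm}{\varepsilon\eta^2}\log\frac{2m}{\eta},
\]
then for every continuous $\Phi$ there are $m$ partitions of $X$ that miss no subset with at least $\varepsilon|X|$ elements.
\end{theorem}

We use two known results.

\begin{theorem}[B\'ar\'any, Shlosman, Sz\H ucs 1981, \cite{BSS}]
Let $p$ be a prime. For every continuous map from the simplex with $(p-1)(d+1)+1$ vertices to $\R^d$, there are $p$ pairwise disjoint faces whose images have a common point.
\end{theorem}

\begin{theorem}[Karpovsky, Milman 1978, \cite{KM}; see also \cite{Alo}]\label{thm:KM}
Let $\mathcal F\subset[r]^s$. If there are no $D+1$ coordinates on which $\mathcal F$ realizes all $r^{D+1}$ patterns, then $|\mathcal F|\le\sum_{i\le D}\binom si(r-1)^{s-i}$.
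\end{theorem}

The proof counts small missed sets in order to exclude large ones, as in the proof of Chernoff-type bounds in \cite{SSS}.

\begin{proof}[Proof of Theorem \ref{thm:top}]
Let $N=|X|$. Take a prime $p$ with $r\le p\le2r$, and put $D=(p-1)(d+1)\le4dr$. Any $D+1$ elements of $X$ have a Tverberg partition into $r$ parts: keep $r$ of the $p$ faces, and add the other vertices to one of them. Every extension of a Tverberg partition to a larger set is again Tverberg.

Let $t$ be a positive integer and $s=Dt$. By Theorem \ref{thm:KM}, a set of $s$ elements has at most $(r-1)^s(et)^D$ partitions that are not Tverberg. Choose $m$ partitions of $X$ uniformly and independently. The expected number of missed sets of size $s$ is at most $\binom Nsq^{ms}(et)^{Dm}$. Fix partitions that do not exceed this bound.

If $Y$ is missed and $|Y|\ge s$, then all its subsets of size $s$ are missed. Thus
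\[
\frac{(|Y|-s)^s}{s!}\le\binom{|Y|}{s}\le\frac{K^s}{s!}(et)^{Dm}.
\]
Hence every missed set satisfies
\begin{equation}\label{eq:count}
|Y|\le Dt+K\exp\Big(\frac{m\log(et)}{t}\Big).
\end{equation}
Take $t=\lceil100(m/\eta)\log(2m/\eta)\rceil$. The exponent is at most $\eta/4$, so $|Y|\le Dt+(1+\eta/2)K$. This is less than $(1+\eta)K=\varepsilon N$ as soon as $K>2Dt/\eta$. Since $K\ge\varepsilon N/2$, the theorem follows.
\end{proof}

Inequality \eqref{eq:count} is valid for all $N$ and $m$, and it gives the last upper bound in Theorem \ref{thm:excess}(a). For $K\ge m$, take $t=\lceil\sqrt{Km\log(2K)}+m\log(2K)\rceil$. The exponent is then at most $C\min\{1,\sqrt{m\log(2K)/K}\}$, and therefore
\[
\Delta\le C\sqrt{Km\log(2K)}+Cm\log(2K).
\]

\end{document}
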